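# A short proof that the stack of degree-$n$-pointed chains is toric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blume proved that the moduli stack of chains of projective lines with a stable divisor of degree $n$ is the toric orbifold attached to the Cartan matrix of $A_{n-1}$. We give a short elementary proof, valid over $\mathbb Z$. The points of the divisor cannot be numbered in families. However, the projection onto "the component containing the $i$-th point" still exists locally and is unique up to a unit. These $n$ projections put the family in normal form, and they also form the torsor that defines the isomorphism. Blume's theorems in types $B$ and $C$ follow from the same normal form.

## 1. Introduction

### The theorem

A *chain* over an algebraically closed field is a nodal curve made from copies $E_1,\dots,E_c$ of $\mathbb P^1$ by gluing $\infty\in E_j$ to $0\in E_{j+1}$. It is marked at $s_-=0\in E_1$ and $s_+=\infty\in E_c$. We picture it from left to right. Its *poles* are the nodes and the points $s_\pm$.

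A *family of chains* over a scheme $Y$ is a proper, flat, finitely presented morphism $\pi\colon C\to Y$ with sections $s_\pm$, whose geometric fibres are chains. A *stable family* of degree $n$ also has a closed subscheme $S\subset C$, finite locally free of degree $n$ over $Y$. In each geometric fibre, $S$ must avoid the poles and meet every component. Stable families form a fibred category $\overline{\mathcal L}_n$ over the category of all schemes.

The stacky fan of type $A_{n-1}$ has ray generators $\rho_i$, the negatives of the columns of the Cartan matrix, and $\tau_i$, the standard basis vectors. Its cones are spanned by the subsets containing no pair $\{\rho_i,\tau_i\}$. By definition ([BCS], [B, §2]), its toric stack is
$$\mathcal Y(A_{n-1})=[U/G],\qquad U=(\mathbb A^2\setminus 0)^{n-1},\qquad G=\mathbb G_m^{n-1},$$
where $(\kappa_1,\dots,\kappa_{n-1})$ acts on the $i$-th factor by
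$$(a_i,b_i)\longmapsto\Big(\kappa_i\,a_i,\ \frac{\kappa_i^2}{\kappa_{i-1}\kappa_{i+1}}\,b_i\Big),\tag{1}$$
with $\kappa_0=\kappa_n=1$.

**Theorem** (Blume [B, Theorem 3.1]). *For every $n\ge1$ there is an isomorphism $\overline{\mathcal L}_n\cong\mathcal Y(A_{n-1})$ of stacks over $\mathbb Z$.*

### Previous work

Blume's is the only proof of this statement that I know. He splits $S$ locally according to the components of a fibre, and uses contraction morphisms to build a basis of $\pi_*\mathcal O(S)$. He embeds $C$ in $\mathbb P^n$, shows that its ideal is generated by $\binom n2$ quadrics, and determines the relations among their coefficients. He then describes $\mathcal Y(A_{n-1})$ by collections of line bundles with sections, constructs functors in both directions, and checks both composites.

Related results use more machinery. Martens and Thaddeus [MT] give an atlas for the stack of chains over a field by deformation theory. Kennedy-Hunt [KH] and Arena and Song [AS] give toric descriptions of logarithmic Hilbert schemes of $\mathbb P^1$. The latter work uses weighted blow-ups in characteristic zero, and Ranganathan's appendix to it outlines an approach through Chow quotients.

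### What is new

The contribution is the proof. Its key point is that an *unlabelled* divisor $S$ determines $n$ maps $C\to\mathbb P^1$, each existing locally and unique up to a unit (Proposition 5). In these coordinates the curve has $n-1$ equations, with independent coefficients $b_i$. A single basis lemma supplies the $b_i$, the $a_i$ and the uniqueness of the maps.

As a result, we need no splitting of $S$, no embedding in $\mathbb P^n$, no study of a homogeneous ideal, and no description of toric stacks by collections. We construct one functor, and it involves no choices. We do not assume that $\overline{\mathcal L}_n$ is algebraic or satisfies flat descent, and we use no result of [B].

Several ingredients have precedents. The parameters $a_i,b_i$ and the sections $y_j$ below are Blume's. Batyrev and Blume [BB] embed chains with *labelled* points in $(\mathbb P^1)^n$, using contractions in the style of Knudsen [Kn]. The equations for $C_b$ in §3 and their charts are those of Li's expanded degenerations [Li], in the form due to Wu (see [GHH, §1]). Matching the degrees of $S$ with block sizes is the stability condition of Gulbrandsen, Halle and Hulek [GHH].

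### Standard facts

We use four general facts. In the first three, $\pi\colon X\to Y$ is proper, flat and finitely presented. From now on, "fibre" means geometric fibre.

* **(A)** If a line bundle $L$ on $X$ has no higher cohomology on the fibres, then $\pi_*L$ is finite locally free and commutes with base change [St, Tag 0B91].
* **(B)** A $Y$-morphism from $X$ to a finitely presented $Y$-scheme is an isomorphism if it is one on every fibre [EGA, 17.9.5].
* **(C)** Let $Z\subset X$ be a closed subscheme whose fibres are effective Cartier divisors. If $Z$ is locally principal, or is flat and finitely presented over $Y$, then it is an effective Cartier divisor flat over $Y$ [St, Tag 062Y].
* **(D)** Morphisms of schemes satisfy fppf descent, and fppf $\mathbb G_m$-torsors are Zariski locally trivial [St, Tags 023Q, 03P8].

## 2. Coordinates on a chain

Let $\pi\colon C\to Y$ be a family of chains.

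**Lemma 1.** *Let $L$ be a line bundle on $C$ which, on every fibre, has total degree $r$ and nonnegative degree on each component. Then $\pi_*L$ is locally free of rank $r+1$ and commutes with base change.*

*Proof.* On a fibre with $c$ components, consider the exact sequence
$$0\to L\to\bigoplus_j L|_{E_j}\to\bigoplus_{\text{nodes }q}L|_q\to0 .$$
Each $L|_{E_j}$ has no $H^1$ and has a section with any prescribed value at its left pole. Working from left to right, we see that the last map is surjective on global sections. So $h^1(L)=0$ and $h^0(L)=(r+c)-(c-1)=r+1$. Apply (A). ∎

We will also use the following observation.

> $(*)$ If $L$ has degree $0$ on every component of a chain, then a section of $L$ vanishes everywhere or nowhere.

Put $0=(1:0)$ and $\infty=(0:1)$. We write a morphism $x\colon C\to\mathbb P^1$ as $x=(u:v)$, where $u,v$ are sections generating $x^*\mathcal O(1)$. For a unit $t$ on $Y$, put $tx=(u:tv)$.

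**Definition.** A *coordinate* is a morphism $x\colon C\to\mathbb P^1$ with $x\circ s_-=0$ and $x\circ s_+=\infty$ which, on each fibre, is an isomorphism on one component and constant on the others. That component is its *carrier*.

Thus $x=0$ to the left of the carrier and $x=\infty$ to the right of it. Write $x\le x'$ if, in every fibre, the carrier of $x$ equals or lies to the left of the carrier of $x'$.

**Lemma 2.** *Let $x_1\le\dots\le x_r$ be coordinates, with $x_i=(u_i:v_i)$, and let $L=\bigotimes_i x_i^*\mathcal O(1)$. Then the sections*
$$y_j=v_1\cdots v_j\,u_{j+1}\cdots u_r\qquad(0\le j\le r)$$
*form a basis of $\pi_*L$.*

*Proof.* By Lemma 1, it suffices to prove linear independence on a fibre. Let $E$ be a component, with homogeneous coordinates $(\xi:\eta)$. There are $k\le l$ such that $x_1,\dots,x_k$ equal $\infty$ on $E$, the coordinates $x_{k+1},\dots,x_l$ are carried by $E$, and the rest equal $0$ on $E$. Hence, up to nonzero scalars,
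$$y_j|_E=\begin{cases}\xi^{\,l-j}\eta^{\,j-k}&\text{if }k\le j\le l,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
So in a linear relation among the $y_j$, the coefficients with $k\le j\le l$ vanish. As $E$ varies, these intervals cover $\{0,\dots,r\}$. ∎

**Corollary 3.** *If $x=(u:v)$ and $x'=(u':v')$ are coordinates with $x\le x'$, then there is a unique $b\in\mathcal O(Y)$ with*
$$uv'=b\,vu' .$$
*It vanishes exactly at the points where the carriers differ. If the carriers agree everywhere, then $x'=bx$ for a unique unit $b$.*

*Proof.* By Lemma 2, $uv'=\alpha\,uu'+b\,vu'+\gamma\,vv'$ for unique $\alpha,b,\gamma\in\mathcal O(Y)$. Restricting to $s_-$ gives $\alpha=0$, and restricting to $s_+$ gives $\gamma=0$. On a fibre, $vu'$ is a nonzero section, while $uv'$ is the zero section exactly when the carriers differ. When $b$ is a unit, the equation says that $(u':v')=(u:bv)$. ∎

## 3. The normal form

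In a fibre of a stable family, list the $n$ points of $S$ from left to right, with multiplicity. The order within a component is arbitrary, but the component containing the $i$-th point is well defined.

**Definition.** An *$i$-th coordinate* is a coordinate whose carrier, in every fibre, contains the $i$-th point of $S$. A *frame* is a tuple $(x_1,\dots,x_n)$ in which each $x_i$ is an $i$-th coordinate.

Equivalently, a frame is a sequence $x_1\le\dots\le x_n$ such that $L=\bigotimes x_i^*\mathcal O(1)$ has the same degree as $S$ on every component of every fibre.

Given $a_1,\dots,a_n,b_1,\dots,b_{n-1}\in\mathcal O(Y)$, put $a_0=1$ and define $S_a\subset C_b\subset(\mathbb P^1)^n_Y$ by
$$C_b:\ \ u_iv_{i+1}=b_i\,v_iu_{i+1}\quad(1\le i<n),\qquad\qquad S_a:\ \ \sum_{j=0}^n a_jy_j=0 .\tag{3}$$
Here the $x_i=(u_i:v_i)$ are the projections, and the $y_j$ are the monomials of Lemma 2. Put $s_-=(0,\dots,0)$ and $s_+=(\infty,\dots,\infty)$. We call these data the *model* with parameters $(a,b)$. The parameters are *admissible* if $a_n$ is a unit and, for $0<i<n$, the functions $a_i$ and $b_i$ have no common zero.

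**Proposition 4.** *A model with admissible parameters is a framed stable family. Every framed stable family is isomorphic to exactly one such model, by exactly one frame-preserving isomorphism.*

*Proof.* **The curve $C_b$.** At a point of $C_b$, the equality $v_i=0$ implies $v_{i+1}=0$. So the open sets $\{y_k\ne0\}$ cover $C_b$. On the $k$-th one, the equations with $i\neq k$ eliminate all variables except $z=u_k/v_k$ and $w=v_{k+1}/u_{k+1}$. What remains is
$$\{zw=b_k\}\subset\mathbb A^2_Y,$$
or $\mathbb A^1_Y$ if $k=0$ or $n$. Thus $C_b$ is flat over $Y$, with reduced and at worst nodal fibres.

To describe a fibre, cut $1,\dots,n$ into *blocks*, cutting after each $i$ with $b_i=0$. Inside a block, the equation says $x_{i+1}=b_ix_i$. At a cut, it says that $x_i=\infty$ or $x_{i+1}=0$. So the fibre is a chain with one line for each block. On that line, the $x_i$ of the block are isomorphisms, the earlier ones equal $\infty$, and the later ones equal $0$. In particular, $x_1\le\dots\le x_n$ are coordinates.

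**The divisor $S_a$.** By (2), exactly one $y_j$ is nonzero at each pole. It is $y_0$ at $s_-$, $y_n$ at $s_+$, and $y_i$ at the node given by $b_i=0$. Hence $S_a$ avoids the poles if and only if $(a,b)$ is admissible.

In that case $S_a$ is proper with finite fibres, and is flat by (C), so it is finite locally free. Its degree on each component equals that of $L$, which is the size of the block. So the model is a framed stable family.

**An arbitrary framed family.** A frame-preserving isomorphism from a framed stable family to a model can only be the map
$$x=(x_1,\dots,x_n)\colon C\to(\mathbb P^1)^n_Y .$$
By Corollary 3, $x$ factors through $C_b$ for exactly one $b$. Moreover, in each fibre the blocks are the sets of indices with a common carrier. Every component is a carrier, because it meets $S$. So $x$ maps the successive components of the fibre isomorphically onto the successive lines of the fibre of $C_b$, matching their poles. It is therefore an isomorphism on fibres, and $C\cong C_b$ by (B).

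By (C), $S$ is a relative Cartier divisor. The line bundle $L(-S)$ has degree $0$ on every component of every fibre. By Lemma 1 and $(*)$, restriction
$$\pi_*L(-S)\longrightarrow s_-^*L(-S)=s_-^*L$$
is an isomorphism. So exactly one section $f$ of $L$ vanishes on $S$ and agrees with $y_0$ along $s_-$. By $(*)$, it generates $L(-S)$, so its zero scheme is $S$.

By Lemma 2, $f=\sum a_jy_j$ for unique $a_j$, and restriction to $s_-$ gives $a_0=1$. Thus $S=S_a$ for exactly one $a$. The parameters are admissible because $S$ avoids the poles. ∎

## 4. Frames exist

**Proposition 5.** *Every stable family has a frame Zariski locally on $Y$. Any two frames differ by a unique element of $\mathbb G_m^n(Y)$.*

*Proof.* The second claim follows from Corollary 3. For the first, it suffices to find an $i$-th coordinate over an fppf cover of $Y$. The $i$-th coordinates then form a $\mathbb G_m$-torsor, which is Zariski locally trivial by (D).

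Pull the family back to $Y'=S$. It acquires a tautological section $p$ that avoids the poles. By (C) we have the line bundle $\mathcal O(p)$, and it is trivial along $s_\pm$. By Lemma 1, evaluation at $s_-$ and $s_+$ is a map of rank two bundles
$$\pi_*\mathcal O(p)\longrightarrow\mathcal O_{Y'}^{\,2}.$$
In a fibre, let $E$ be the component containing $p$. By $(*)$, a section in the kernel vanishes off $E$ and at both poles of $E$. Since $\mathcal O(p)$ has degree $1$ on $E$, the section is zero. So evaluation is an isomorphism.

Let $u,v$ be the preimages of $(1,0)$ and $(0,1)$. By $(*)$ again, $(u:v)$ equals $0$ to the left of $E$, equals $\infty$ to the right of $E$, and is an isomorphism on $E$. So it is a coordinate whose carrier contains $p$.

The carrier contains the $i$-th point exactly when at most $i-1$ points of $S$ lie to its left and at most $n-i$ lie to its right. In other words, the fibres must satisfy
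$$\operatorname{length}\big(S\cap\{v=0\}\big)\le i-1,\qquad \operatorname{length}\big(S\cap\{u=0\}\big)\le n-i .$$
Fibre length of a finite morphism is upper semicontinuous, by Nakayama's lemma. So these conditions define an open set $Y_i'\subset Y'$, over which $(u:v)$ is an $i$-th coordinate. This set contains the $i$-th point of every fibre of $S\to Y$. Hence $Y'_i\to Y$ is the required fppf cover. ∎

## 5. Proof of the theorem

Let $t\in\mathbb G_m^n$ act on frames by $x_i\mapsto t_i^{-1}x_i$, and put $\kappa_j=t_1\cdots t_j$. This divides $v_i$ by $t_i$ and $y_j$ by $\kappa_j$. By (3), the parameters change as follows:
$$a_j\longmapsto\kappa_j\,a_j,\qquad b_i\longmapsto\frac{t_i}{t_{i+1}}\,b_i=\frac{\kappa_i^2}{\kappa_{i-1}\kappa_{i+1}}\,b_i .\tag{4}$$

Call a frame *normalised* if $a_n=1$. Any frame can be rescaled to a normalised one, since $a_n$ is a unit. By Proposition 5, the normalised frames of a stable family $\mathscr C$ form a torsor $P$ under the group $\{t:\kappa_n=1\}$. We identify this group with $G$ by means of $\kappa_1,\dots,\kappa_{n-1}$.

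Taking parameters defines a morphism $P\to U$. It is equivariant, because (4) agrees with (1). The construction commutes with base change, so it defines
$$\Phi\colon\overline{\mathcal L}_n\longrightarrow[U/G].$$

*$\Phi$ is fully faithful.* Let $\mathscr C,\mathscr C'$ be stable families over $Y$. The claim is Zariski local, so assume that $\mathscr C$ has a normalised frame $x$. To give an isomorphism $\Phi\mathscr C\to\Phi\mathscr C'$ is to give the image of $x$, which is a frame $x'$ of $\mathscr C'$ with the same parameters. By Proposition 4, exactly one isomorphism $\mathscr C\to\mathscr C'$ takes $x$ to $x'$.

*$\Phi$ is essentially surjective.* By (D), an object of $[U/G]$ is Zariski locally given by a point of $U$. It is therefore locally the image of a model. By full faithfulness, its transition isomorphisms lift uniquely to these models and satisfy the cocycle condition. So the models glue to a stable family with the required image. ∎

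The proof also explains the Cartan matrix. The group $G$ is the diagonal torus of $SL_n$. By (4), it acts on the $a_j$ by the fundamental weights $t_1\cdots t_j$, and on the $b_i$ by the simple roots $t_i/t_{i+1}$. The Cartan matrix expresses the simple roots in terms of the fundamental weights.

## 6. Complement: types $B$ and $C$

Blume also considers stable families with an involution $I$ over $Y$ that exchanges $s_\pm$ and preserves $S$. They form a stack $\overline{\mathcal L}{}_r^{\,0,\pm}$ when $n=2r+1$, and a stack $\overline{\mathcal L}{}_r^{\,\pm}$ when $n=2r$.

Let $V=(\mathbb A^2\setminus0)^r$. Up to renumbering, his toric stacks $\mathcal Y(B_r)^{\rm can}$ and $\mathcal Y(C_r)$ are the quotients $[V/\mathbb G_m^r]$ for the action (1), with $\kappa_0=1$. The convention at the other end is $\kappa_{r+1}=\kappa_r$ in type $B$, and $\kappa_{r+1}=\kappa_{r-1}$ in type $C$.

**Corollary 6.** *For $r\ge1$ there are isomorphisms over $\mathbb Z$*
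$$\overline{\mathcal L}{}_r^{\,0,\pm}\cong\mathcal Y(B_r)^{\rm can},\qquad
\overline{\mathcal L}{}_r^{\,\pm}\cong\big[\{(a,b,\varepsilon)\in V\times\mu_2:(\varepsilon-1)a_r=0\}\big/\mathbb G_m^r\big].$$
*In the second, the action is of type $C$ and fixes $\varepsilon$. In particular, the locus $\varepsilon=1$ is $\mathcal Y(C_r)$.*

*Proof.* If $x$ is a frame, then so is $x^*$, where $x_i^*=1/(x_{n+1-i}\circ I)$. By (3), its parameters are $b_i^*=b_{n-i}$ and $a_j^*=a_{n-j}/a_n$. Call $x$ *symmetric* if $x^*=x$. Its parameters then satisfy
$$b_{n-i}=b_i,\qquad a_{n-j}=a_na_j .\tag{5}$$
Conversely, a model satisfying (5) has exactly one involution for which its frame is symmetric, namely $(x_1,\dots,x_n)\mapsto(1/x_n,\dots,1/x_1)$.

If $n=2r$, a symmetric frame amounts to a free choice of $x_1,\dots,x_r$. These frames form a torsor under the group of elements $(t_1,\dots,t_r,t_r^{-1},\dots,t_1^{-1})$, for which $\kappa_{r+1}=\kappa_{r-1}$. With $\varepsilon=a_n$, the admissible solutions of (5) form the scheme in the statement.

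If $n=2r+1$, choose $x_1,\dots,x_r$ freely and define $x_{r+2},\dots,x_n$ by symmetry. Exactly one $x_{r+1}$ makes the frame normalised. The frame $x^*$ is also normalised and agrees with $x$ away from the middle index, so $x^*=x$. Thus normalised symmetric frames form a torsor under the group of elements $(t_1,\dots,t_r,1,t_r^{-1},\dots,t_1^{-1})$, for which $\kappa_{r+1}=\kappa_r$. The admissible solutions of (5) with $a_n=1$ form $V$.

In both cases, the argument of §5 now applies unchanged. ∎

This recovers [B, Theorems 5.3 and 5.9]. Indeed, away from characteristic $2$, the locus $\varepsilon=1$ is Blume's main component, where $S$ has even multiplicity at the fixed points of $I$. To see this, consider a fibre. If $b_r=0$, the only fixed point is a node, and $a_r\ne0$ forces $\varepsilon=1$. Otherwise, the function $g=\sum a_jy_j/y_r$ on the middle component satisfies $I^*g=\varepsilon g$. Since $I$ negates a local parameter at each fixed point, $\varepsilon=(-1)^{\operatorname{ord}g}$ there.

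## References

[AS] V. Arena and T. D. Song, with an appendix by D. Ranganathan, *Logarithmic Hilbert schemes of curves as weighted blow-ups and their integral Chow rings*, arXiv:2605.17922.

[B] M. Blume, *Toric orbifolds associated to Cartan matrices*, Ann. Inst. Fourier 65 (2015), 863–901. Numbering follows arXiv:1110.2761.

[BB] V. Batyrev and M. Blume, *The functor of toric varieties associated with Weyl chambers and Losev–Manin moduli spaces*, Tohoku Math. J. 63 (2011), 581–604.

[BCS] L. Borisov, L. Chen and G. Smith, *The orbifold Chow ring of toric Deligne–Mumford stacks*, J. Amer. Math. Soc. 18 (2005), 193–215.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[GHH] M. G. Gulbrandsen, L. H. Halle and K. Hulek, *A GIT construction of degenerations of Hilbert schemes of points*, arXiv:1604.00215.

[KH] P. Kennedy-Hunt, *Logarithmic Pandharipande–Thomas spaces and the secondary polytope*, arXiv:2112.00809.

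[Kn] F. Knudsen, *The projectivity of the moduli space of stable curves II*, Math. Scand. 52 (1983), 161–199.

[Li] J. Li, *Stable morphisms to singular schemes and relative stable morphisms*, J. Differential Geom. 57 (2001), 509–578.

[MT] J. Martens and M. Thaddeus, *Compactifications of reductive groups as moduli stacks of bundles*, arXiv:1105.4830.

[St] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
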